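# A two-thirds law for pattern decay and attractor dimension in λ–ω reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the two-component reaction-diffusion model of Herho, Anwar and Suwarman with equal diffusion coefficients $D$ and shear $\beta$, on a periodic box of side $L$ in dimension $n\le3$. We prove that its long-time dynamics are governed by the single number

$$R=\frac{(1+|\beta|)^{2/3}L^2}{4\pi^2D}.$$

If $R$ is below an absolute constant, every solution becomes spatially homogeneous. If $R$ is above a second absolute constant, persistent patterns exist. The Hausdorff and fractal dimensions of the global attractor are both comparable to $(1+R)^{n/2}$, uniformly in $\beta$, $D$ and $L$. The classical homogenization criterion and trace estimate have $|\beta|$ in place of $|\beta|^{2/3}$. We therefore improve both by a power of the shear and show that no further power can be gained. The upper bounds use a nonlocal, state-dependent metric on tangent vectors. The lower bounds use unstable travelling waves of zero winding number, constructed by degree theory. All estimates are analytical.

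## 1 Introduction

The mathematical study of waves in oscillating chemical media goes back to the λ–ω systems of Kopell and Howard [1]. The cubic member of this family is the complex Ginzburg–Landau equation with real diffusion. Its shear $\beta$ measures how strongly the local frequency depends on the amplitude. The uniform oscillation is linearly stable for every $\beta$, but shear destabilizes plane waves and permits much more complicated motion [2].

Herho, Anwar and Suwarman [3] recently presented a pseudo-spectral solver for this model. They used one parameter set each to display a rotating spiral, a turbulent state and the decay of a pattern. Their experiments raise two questions. How much diffusion forces every pattern to decay? When patterns survive, how many degrees of freedom do they involve?

The classical answer to the first question is the criterion of Conway, Hoff and Smoller [4], which compares diffusion with a bound on the Jacobian of the kinetics. In the present model, the largest eigenvalue of the symmetric part of that Jacobian over the invariant unit disc is $\max\{1,\sqrt{1+\beta^2}-1\}$. The criterion thus requires $D/L^2$ to be of order $|\beta|$. Arcak [5] replaced the bound by a Lyapunov inequality with a constant matrix. That does not help here, because averaging over phase rotations turns any admissible matrix into a multiple of the identity.

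The second question was addressed by Ghidaglia and Héron [6] and by Doering, Gibbon, Holm and Nicolaenko [7]. The latter computed the Lyapunov dimension exactly in a bounded parameter range, gave upper bounds outside it, and studied sideband instabilities of plane waves. Later work includes two-dimensional estimates [8], bounds for Dirichlet problems [9] and extensivity in large domains [10]. For real diffusion, the usual $L^2$ trace estimate gives a dimension of order at most $(|\beta|L^2/D)^{n/2}$ at large shear. To our knowledge, the true dependence on $\beta$ has not been determined for either question.

We show that $|\beta|^{2/3}$ is the correct factor in both, and we prove matching bounds throughout the parameter space. The lower bounds include the range $1\ll D/L^2\ll|\beta|^{2/3}$. There, no nonconstant plane wave exists, and every homogeneous state is linearly stable against nonconstant Fourier modes.

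Several of our tools have well-known origins. State-dependent metrics appear in Leonov's method of dimension estimation [11]. Combining averaged dissipation with Lieb–Thirring inequalities comes from the Navier–Stokes theory [12]. Our travelling waves are modulated amplitude waves, a class explored by numerical continuation in [13]. Relating an orientation sign to the parity of unstable eigenvalues is a standard Evans function idea [14]. The new ingredients are the particular metric of Section 2.2 and the existence and instability proofs of Section 2.3.

## 2 Methods

### 2.1 Mathematical Model

The model of [3] is

$$
\begin{aligned}
u_t&=D_1\Delta u+u-(u^2+v^2)(u-\beta v),\\
v_t&=D_2\Delta v+v-(u^2+v^2)(v+\beta u).
\end{aligned}
$$

We take $D_1=D_2=D$ and periodic boundary conditions in dimension $n\in\{1,2,3\}$. Setting $A=u+iv$ and measuring length in units of $\sqrt D$ gives

$$A_t=\Delta A+A-(1+i\beta)|A|^2A \tag{1}$$

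on a torus $\Omega$. Put

$$\lambda=\frac{4\pi^2D}{L^2},\qquad b=1+|\beta|,\qquad d=b^{2/3},\qquad R=\frac d\lambda .$$

The eigenvalues of $-\Delta$ are $\lambda|k|^2$ with $k\in\mathbb Z^n$, and $|\Omega|=(2\pi)^n\lambda^{-n/2}$. The letter $C$ denotes positive absolute constants. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and its real inner product.

The squared amplitude $\rho=|A|^2$ satisfies

$$\rho_t=\Delta\rho-2|\nabla A|^2+2\rho(1-\rho). \tag{2}$$

By the maximum principle and parabolic smoothing, (1) has a compact global attractor $\mathcal A$ in the space of continuous functions. It consists of the values of all solutions that are defined and bounded for $t\in\mathbb R$. Its elements are smooth and satisfy $|A|\le1$, and it contains all constants of modulus at most one. Dimensions are measured in $L^2$.

**Lemma 1.** *Let $A$ solve (1) with $|A|\le1$ for $t\ge-1$, and let $g(t)=\|\nabla A(t)\|^2/|\Omega|$. For $t\ge0$,*

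$$\|\nabla A(t)\|_\infty\le Cb^{1/2},\qquad \int_0^tg\le\frac t4+\frac12 .$$

*Proof.* The reaction term has modulus at most $2b$. Duhamel's formula over a time $1/b$, with $\|\nabla e^{t\Delta}f\|_\infty\le Ct^{-1/2}\|f\|_\infty$, gives the first bound. For the second, integrate (2) and use $\rho(1-\rho)\le1/4$. ∎

The second bound does not involve $\beta$. The next subsection transfers this information to the tangent dynamics.

### 2.2 An Adapted Metric

For a tangent vector $z$, write $\bar Az=s+im$ with $s,m$ real. The linearization of (1) is

$$z_t=\Delta z+z-(1+i\beta)(\rho z+2sA). \tag{3}$$

Since $2s$ is the variation of $\rho$, linearizing (2) gives

$$s_t=\Delta s-2\operatorname{Re}(\nabla\bar A\cdot\nabla z)+2(1-2\rho)s. \tag{4}$$

Equation (4) contains no $\beta$, and $\beta$ enters the $L^2$ balance of (3) only through $s$. We therefore give $s$ a large weight in a weak norm. Define

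$$\Lambda=d-\Delta,\qquad \sigma=b\Lambda^{-1}s,\qquad Z=(\operatorname{Re}z,\ \operatorname{Im}z,\ \sqrt8\,\sigma)\in L^2(\Omega;\mathbb R^3).$$

The map $z\mapsto Z$ is real-linear, and for $|A|\le1$ it satisfies

$$\|z\|\le\|Z\|\le(1+3b/d)\|z\|. \tag{5}$$

**Proposition 2.** *Let $A$ be as in Lemma 1, and let $z_1,\dots,z_N$ solve (3). Suppose that $Z_1,\dots,Z_N$ are orthonormal at some positive time, and put $\mathcal T=\sum_j\|\nabla Z_j\|^2$. At that time,*

$$\sum_{j=1}^N\frac12\frac{\mathrm d}{\mathrm dt}\|Z_j\|^2\le-\frac3{16}\mathcal T+\Big(\frac\lambda{16}+Cd\Big)N+Cd\,(1+R^{n/2})\,g. \tag{6}$$

*Proof.* First consider a single solution $z$. Write $|f|_*^2=\|\nabla f\|^2+d\|f\|^2$. By (3),

$$\frac12\frac{\mathrm d}{\mathrm dt}\|z\|^2=-\|\nabla z\|^2+\int(1-\rho)|z|^2-2\|s\|^2-2\beta\langle s,m\rangle .$$

We have $bs=\Lambda\sigma$ and $|m|_*\le|z|_*+\big\||\nabla A|z\big\|$. Hence

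$$2|\beta\langle s,m\rangle|\le2|\sigma|_*|m|_*\le\tfrac14|z|_*^2+5|\sigma|_*^2+\big\||\nabla A|z\big\|^2. \tag{7}$$

Put $\chi=\Lambda^{-1}\sigma$. By (4),

$$4\frac{\mathrm d}{\mathrm dt}\|\sigma\|^2=-8\|\nabla\sigma\|^2-16b\langle\chi,\operatorname{Re}(\nabla\bar A\cdot\nabla z)\rangle+16\langle(1-2\rho)\chi,\Lambda\sigma\rangle .$$

The middle term is at most $\frac14\|\nabla z\|^2+256b^2\big\||\nabla A|\chi\big\|^2$. For the last term, Lemma 1 and $b^{1/2}\le d$ give

$$|(1-2\rho)\chi|_*\le|\chi|_*+4\|\nabla A\|_\infty\|\chi\|\le(d^{-1/2}+Cb^{1/2}d^{-1})\|\sigma\|\le C\|\sigma\|.$$

That term is therefore at most $|\sigma|_*^2+C\|\sigma\|^2$. Adding the two balances and using (7),

$$\frac12\frac{\mathrm d}{\mathrm dt}\|Z\|^2\le-\frac14\|\nabla Z\|^2+Cd\|Z\|^2+\int|\nabla A|^2\big(|Z|^2+32b^2|\Lambda^{-1}Z|^2\big). \tag{8}$$

Now sum (8) over the orthonormal family, and let $\varrho=\sum_j|Z_j|^2$. The Lieb–Thirring inequality on the torus [12, Appendix] states that

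$$\int\varrho^{1+2/n}\le C(\mathcal T+\lambda N).$$

Young's inequality then gives

$$\int|\nabla A|^2\varrho\le\frac{\mathcal T+\lambda N}{16}+C\int|\nabla A|^{n+2}.$$

By Lemma 1,

$$\int|\nabla A|^{n+2}\le Cb^{n/2}|\Omega|g=C d^{n/4}R^{n/2}g\le CdR^{n/2}g.$$

For the remaining term, apply Bessel's inequality to the kernel of $\Lambda^{-1}$ in each of the three components. Because $n\le3$, at every point $x$ we obtain

$$\sum_j|\Lambda^{-1}Z_j(x)|^2\le\frac3{|\Omega|}\sum_{k\in\mathbb Z^n}\frac1{(d+\lambda|k|^2)^2}\le\frac{C(1+R^{n/2})}{|\Omega|\,d^2}.$$

The contribution of this term is at most $Cb^2d^{-2}(1+R^{n/2})g$. Since $b^2=d^3$, (6) follows. ∎

### 2.3 Travelling Waves at Large Shear

#### 2.3.1 Scaling

Let $\beta\ne0$, let $P$ be a positive integer, and set

$$\kappa=P\sqrt\lambda,\qquad \varepsilon=\frac{\kappa^2}{2\beta},\qquad \mu_1=\frac1{\kappa^2},\qquad \mu_2=\frac{\kappa^6}{4\beta^2}.$$

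Then $\varepsilon^2=\mu_1\mu_2$. In this subsection we use $\kappa x$ and $\kappa^2t$ as coordinates and again call them $x$ and $t$. The torus now has side $2\pi P$. Substitute

$$A=F\exp(\varepsilon^2H+i\varepsilon\Phi-i\omega t)$$

with constants $F>0$ and $\omega\in\mathbb R$. Equation (1) becomes

$$
\begin{aligned}
H_t&=\Delta H-|\nabla\Phi|^2+\varepsilon^2|\nabla H|^2-2\mu_1F^2q+(1-F^2)/\mu_2,\\
\Phi_t&=\Delta\Phi-F^2q+2\varepsilon^2\nabla H\cdot\nabla\Phi+\omega',
\end{aligned}\tag{9}
$$

where $q=(e^{2\varepsilon^2H}-1)/(2\varepsilon^2)$ and the constant $\omega'$ can be chosen freely through $\omega$.

We seek mean-zero, $2\pi$-periodic profiles $H,\Phi$ of the variable $x_1-ct$. Write $y=\Phi'$ and $M=\partial^2+c\partial$. Let $[f]$ be the mean of $f$, and let $\Pi f=f-[f]$. The mean of the second equation fixes $\omega'$. The remaining conditions are

$$F^2=\frac{1-\mu_2[y^2-\varepsilon^2H'^2]}{1+2\varepsilon^2[q]},\qquad H=M^{-1}\Pi\big(y^2-\varepsilon^2H'^2+2\mu_1F^2q\big), \tag{10}$$

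$$y=M^{-1}\partial\big(F^2q-2\varepsilon^2H'y\big). \tag{11}$$

At $\mu_1=\mu_2=0$ we have $q=H$ and $F=1$, and the system reduces to

$$G(y,c):=y-M^{-2}(y^2)'=0. \tag{12}$$

#### 2.3.2 Existence

Let $X$ be the space of real, mean-zero, $2\pi$-periodic functions with absolutely summable Fourier coefficients $y_k$. Let $X_0$ be the subspace on which $a:=y_1$ is real, and let $\mathbf e=-2\sin x$, so that $\mathbf e_1=i$. Identify $(y,c)\in X_0\times\mathbb R$ with $y+c\,\mathbf e\in X$. Then $G$ is a compact perturbation of the identity, with components

$$G_k=y_k-\frac{(y^2)_k}{p_k},\qquad p_k=ik(c+ik)^2,\qquad k\ge1 .$$

Put $w=y/a$ and $w_3^*=0.09\,e^{-i\pi/3}$. Let $\mathcal B$ be the bounded open set defined by

$$
\begin{gathered}
1.4<c<1.7,\qquad 3<a<6,\qquad 0.3<|w_2|<0.41,\qquad |\arg w_2-157.5^\circ|<11^\circ,\\
|w_3-w_3^*|<0.03,\qquad |w_4|<0.03,\qquad \textstyle\sum_{k\ge5}|w_k|<0.012 .
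\end{gathered}
$$

**Lemma 3.** *The map $G$ has no zero on $\partial\mathcal B$, and its Leray–Schauder degree on $\mathcal B$ is $+1$.*

*Proof.* We have $(w^2)_1=2w_2(1+r_1)$ and $(w^2)_2=1+r_2$, where

$$r_1=\frac1{w_2}\sum_{k\ge2}\bar w_kw_{k+1},\qquad r_2=2\sum_{k\ge1}\bar w_kw_{k+2}.$$

Put $r_1^*=0.09\,e^{-i\pi/12}$ and $r_2^*=2w_3^*$. On $\overline{\mathcal B}$ we have $|w_3|\le0.12$, and

$$
\begin{aligned}
|r_1-r_1^*|&\le0.03+0.18\sin11^\circ+\frac{0.12(0.03)+0.03(0.012)}{0.3}<0.078,\\
|r_2-r_2^*|&\le2\big(0.03+0.41(0.03)+0.12(0.012)\big)<0.088 .
\end{aligned}
$$

Define $G^0$ by replacing $r_j$ with $r_j^*$ in the first two components, and by $G_k^0=y_k-aw_k^*$ for $k\ge3$, where $w_k^*=0$ for $k\ge4$. We show that every zero of $G^\tau=(1-\tau)G^0+\tau G$ in $\overline{\mathcal B}$, for $0\le\tau\le1$, lies in $\mathcal B$.

Set $\gamma_j=1+(1-\tau)r_j^*+\tau r_j$. This number lies in the disc about $1+r_j^*$ of the radius just found. Therefore

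$$
\begin{aligned}
1.009&\le|\gamma_1|\le1.166, & -5.4^\circ&\le\arg\gamma_1\le2.9^\circ,\\
1.013&\le|\gamma_2|\le1.190, & -12.8^\circ&\le\arg\gamma_2\le-3.5^\circ .
\end{aligned}
$$

*The first two modes.* Their equations are $p_1=2aw_2\gamma_1$ and $p_2w_2=a\gamma_2$. Thus

$$p_1p_2=2a^2\gamma_1\gamma_2,\qquad w_2^2=\frac{p_1\gamma_2}{2p_2\gamma_1}. \tag{13}$$

Here $|p_k|=k(k^2+c^2)$ and $\arg p_k=90^\circ+2\arctan(k/c)$. The principal argument of $p_1p_2$ decreases in $c$. It exceeds $1^\circ$ at $c=1.4$ and is below $-19.7^\circ$ at $c=1.7$. Since $\arg(\gamma_1\gamma_2)\in[-18.2^\circ,-0.6^\circ]$, both endpoints are excluded.

Taking moduli in (13), and using $\arg w_2=\arg p_1-\arg\gamma_1$, gives

$$3.5\le a\le5.121,\qquad 0.32\le|w_2|\le0.409,\qquad 148^\circ\le\arg w_2\le166.5^\circ .$$

For $k\ge3$, the function $\sqrt{(1+c^2)(4+c^2)}/(k^2+c^2)$ increases with $c$. Evaluating the bound on $a$ at $c=1.7$ therefore gives

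$$\frac a{|p_3|}\le0.144,\qquad \frac a{|p_4|}\le0.068,\qquad \frac a{|p_k|}\le0.037\quad(k\ge5).$$

*The higher modes.* These satisfy $w_k=(1-\tau)w_k^*+\tau a(w^2)_k/p_k$. By convexity, it suffices to check the defining inequalities for $a(w^2)_k/p_k$.

Let $\zeta=p_1/p_3$. Then $0.09\le|\zeta|\le0.1091$ and $-60^\circ\le\arg\zeta\le-58.8^\circ$. Using $2aw_2=p_1/\gamma_1$,

$$\Big|\frac{a(w^2)_3}{p_3}-\frac\zeta{\gamma_1}\Big|\le2(0.144)\big(0.03+0.41(0.012)\big)<0.0101,$$

$$\Big|\frac\zeta{\gamma_1}-\frac\zeta{1+r_1^*}\Big|\le\frac{0.1091(0.078)}{1.009(1.087)}<0.0078 .$$

The number $\zeta/(1+r_1^*)$ has modulus in $[0.0827,0.1004]$ and argument within $2.5^\circ$ of $-60^\circ$. Its distance from $w_3^*$ is thus less than $0.0113$. The three errors sum to less than $0.03$.

For the fourth mode,

$$\Big|\frac{a(w^2)_4}{p_4}\Big|\le0.068\big(2(0.12)+0.41^2+2(0.012)\big)<0.03 .$$

For the tail, use $\sum_{k\ge4}|w_k|\le0.042$, $\sum_{k\ge3}|w_k|\le0.162$ and $\sum_{k\ge1}|w_k|\le1.572$. Separating products of two positive modes from products of opposite signs gives

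$$\sum_{k\ge5}|(w^2)_k|\le2(0.042)+2(0.41)(0.162)+0.162^2+2(1.572)(0.012)<0.281 .$$

Since $0.037(0.281)<0.012$, the homotopy has no boundary zeros.

*The degree.* At $\tau=0$, the first equation in (13) determines $c$ and $a$ uniquely. The bounds above show that the resulting zero lies in $\mathcal B$. Eliminating $y_k$ for $k\ge2$ preserves orientation and leaves the planar map

$$(a,c)\longmapsto a\Big(1-\frac{2a^2\gamma_1\gamma_2}{p_1p_2}\Big).$$

At the zero, its $a$-derivative is $-2$ and its $c$-derivative is $a\,\partial_c\log(p_1p_2)$. Its Jacobian is therefore $-2a\,\partial_c\arg(p_1p_2)>0$. ∎

#### 2.3.3 Instability

Linearize (9) in the moving frame at $\mu_1=\mu_2=0$. Perturbations with Bloch vector $(\xi,\eta)\in\mathbb R\times\mathbb R^{n-1}$ are governed by the operator

$$\mathcal L_{\xi,\eta}(h,\psi)=\big(M_{\xi,\eta}h-2y(\partial+i\xi)\psi,\ M_{\xi,\eta}\psi-h\big)$$

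on $2\pi$-periodic functions, where $M_{\xi,\eta}=(\partial+i\xi)^2+c(\partial+i\xi)-|\eta|^2$. This operator has compact resolvent. Call a zero of $G$ *unstable* if some $\mathcal L_{\xi,0}$ has an eigenvalue with positive real part, and *stable* otherwise.

**Lemma 4.** *Every stable zero of $G$ in $\mathcal B$ is nondegenerate and has index $-1$.*

*Proof.* Zeros of $G$ are smooth by (12). Eliminating $h$ from the eigenvalue problem with eigenvalue $\nu$, and absorbing the Bloch factor into $\psi$, gives

$$(\nu-M)^2\psi=2y\psi',\qquad \psi(x+2\pi)=e^{2\pi i\xi}\psi(x).$$

Let $\mathcal M(\nu)$ be the monodromy matrix of this fourth-order equation, and put $E(\nu,\xi)=\det(\mathcal M(\nu)-e^{2\pi i\xi}I)$. On mean-zero functions, define

$$K(\nu)f=2(\nu-M)^{-2}(yf)',\qquad \delta(\nu)=\det(I-K(\nu)).$$

The operator $K(\nu)$ is trace class in $L^2$ and analytic for $\operatorname{Re}\nu>-1$. The function $\delta$ is real on the real axis and tends to $1$ as $\nu\to+\infty$. Differentiating (12) shows that $K(0)y'=y'$, so $\delta(0)=0$.

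Constant pairs $(h,\psi)$ form a two-dimensional invariant subspace on which $\mathcal L_{0,0}$ is nilpotent. On the quotient, the substitution $f=\psi'$ turns the eigenvalue problem into $f=K(\nu)f$. Orders of zeros of periodic Evans functions and of Fredholm determinants equal the corresponding algebraic multiplicities [15, 16]. Hence

$$\operatorname{ord}_{\nu=0}E(\nu,0)=2+\operatorname{ord}_{\nu=0}\delta. \tag{14}$$

Liouville's formula gives $\det\mathcal M(0)=e^{-4\pi c}\ne1$. The four multipliers cannot all equal $1$, so

$$\operatorname{ord}_{\xi=0}E(0,\xi)\le3. \tag{15}$$

Suppose that $\delta$ has a multiple zero at $0$. By (14), (15) and Weierstrass preparation, at least four roots $\nu(\xi)$ of $E$ tend to zero, and their product vanishes to order at most three. One of them therefore has a Puiseux expansion $\nu\sim\alpha\xi^r$ with $\alpha\ne0$ and rational $r\in(0,1)$.

As $\xi$ takes both real signs and $\xi^r$ takes all its determinations, the leading arguments are $\arg\alpha+\pi rj$ with $j\in\mathbb Z$. These are at least three equally spaced directions. One of them points into the open right half-plane, contradicting stability. (The same argument is used for hyperbolic polynomials [17, Lemma 8.7.2].)

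Thus the zero of $\delta$ at $0$ is simple. Stability also excludes positive zeros of $\delta$. Consequently $\delta'(0)>0$.

Let $J$ be the derivative of $G$. It equals $I-K(0)$ on $X_0$, and (12) gives

$$J\mathbf e=\partial_cG=2M^{-1}y'.$$

Using $2(yy')'=M^2y'$, we also have

$$(I-K(\nu))y'=y'-(I-\nu M^{-1})^{-2}y'=-\nu J\mathbf e+O(\nu^2).$$

Now $y'-a\mathbf e\in X_0$, so the map that fixes $X_0$ and sends $\mathbf e$ to $y'$ has determinant $a$. Composing $I-K(\nu)$ with this map gives

$$a\,\delta(\nu)=-\nu\det J+O(\nu^2).$$

Hence $\det J=-a\,\delta'(0)<0$. ∎

#### 2.3.4 Return to Finite Shear

**Proposition 5.** *There are absolute constants $\mu_*\in(0,1)$ and $P_0\ge1$ with the following property. If $P\ge P_0$ and $\mu_1,\mu_2\le\mu_*$, then (1) has a nonhomogeneous, nowhere vanishing travelling wave, up to a uniform phase rotation. The wave has zero winding number, and its linearization has at least $P^n/C$ eigenvalues with positive real part.*

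*Proof.* The zeros of $G$ in $\mathcal B$ form a compact set, and instability is an open condition. The stable zeros thus form a compact set of isolated points, so there are finitely many, say $j$. By Lemmas 3 and 4, the set $U$ of unstable zeros is compact and carries degree $1+j>0$.

Let $(y,c)\in\overline{\mathcal B}$ and let $\mu=(\mu_1,\mu_2)$ be small. The contraction principle solves (10) for $H$ near $M^{-1}\Pi y^2$ in the norm $\|H'\|_X$, continuously and uniformly in $(y,c)$. Equation (11) then becomes $G_\mu(y,c)=0$. The map $G_\mu$ is a compact perturbation of the identity, because $M^{-1}\partial$ gains a derivative. It converges uniformly to $G$ as $\mu\to0$.

The linearization of (9) is $\mathcal L_{\xi,\eta}$ plus a first-order operator whose coefficients are uniformly $O(|\mu|)$. Isolated eigenvalues persist under such perturbations, and under small changes of $(y,c,\xi,\eta)$. Each point of $U$ therefore has a neighbourhood, a ball of Bloch vectors of radius less than $1/2$, and a threshold for $\mu$, on which an eigenvalue with positive real part persists.

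Cover $U$ by finitely many of these neighbourhoods. Choose an open set $V\supset U$ whose closure lies in their union and in $\mathcal B$ and contains no stable zero. The degree of $G$ on $V$ is positive, so $G_\mu$ has a zero in $V$ for all sufficiently small $\mu$. This zero gives the wave. It is nonhomogeneous because $a>3$, and its winding number is zero because $\Phi$ is periodic.

On the torus of side $2\pi P$, the admissible Bloch vectors are $P^{-1}\mathbb Z^n$. For $P\ge P_0$, each of the finitely many balls contains at least $P^n/C$ of them. The corresponding eigenfunctions are linearly independent. ∎

## 3 Results

### 3.1 The Threshold for Pattern Decay

**Theorem 1.** *There are absolute constants $0<R_1<R_2$ such that the following hold for all $\beta\in\mathbb R$, $D,L>0$ and $n\le3$.*

1. *If $R\le R_1$, then $\mathcal A$ is the disc of constants of modulus at most one. Every solution becomes spatially homogeneous. If $|A(0)|\le1$, then $\|\nabla A(t)\|=O(e^{-\lambda t/16})$.*
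2. *If $R\ge R_2$, then (1) has a solution for which $\|\nabla A(t)\|$ is a positive constant.*

*Thus the diffusion needed to suppress all patterns is comparable to $(1+|\beta|)^{2/3}L^2$.*

*Proof.* (1) Let $A$ be as in Lemma 1. Each derivative $z=\partial_jA$ solves (3), with $s=\partial_j\rho/2$. Both $z$ and $s$ have mean zero, so $\|\nabla Z\|^2\ge\lambda\|Z\|^2$. For $R\le1$, Proposition 2 with $N=1$ gives, after normalization,

$$\frac12\frac{\mathrm d}{\mathrm dt}\|Z\|^2\le\Big(-\frac\lambda8+CR\lambda(1+g)\Big)\|Z\|^2 .$$

For $R_1$ sufficiently small, Lemma 1 now yields

$$\|Z(t)\|\le e^{Cd}e^{-\lambda t/16}\|Z(0)\|.$$

After a shift of time, this proves the decay rate. On a trajectory in $\mathcal A$, the norm $\|Z\|$ is bounded for all time. Sending the initial time to $-\infty$ gives $\nabla A=0$. Every solution is attracted to $\mathcal A$, which completes the first part.

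(2) Put $\theta=\mu_*^{1/3}$ and $P=\lfloor(\theta R)^{1/2}\rfloor$. If $R\ge R_*:=(P_0+1)^2/\theta$, then $P\ge P_0$ and

$$\theta d/4\le\kappa^2\le\theta d .$$

For $|\beta|\ge1$ it follows that

$$\mu_2\le\frac{\theta^3b^2}{4\beta^2}\le\mu_*,\qquad \mu_1\le\frac4{\theta d}.$$

Choose an absolute constant $\beta_0\ge1$ such that $4/(\theta d)\le\mu_*$ whenever $|\beta|\ge\beta_0$. Proposition 5 supplies the solution when $R\ge R_*$ and $|\beta|\ge\beta_0$.

If $|\beta|<\beta_0$ and $R\ge2(1+\beta_0)^{2/3}$, then $\lambda\le1/2$. In that case we use the plane wave

$$A=\sqrt{1-\lambda}\,\exp\big(i\sqrt\lambda\,x_1-i\beta(1-\lambda)t\big). \tag{16}$$

Take $R_2=\max\{R_*,\,2(1+\beta_0)^{2/3}\}$. ∎

### 3.2 The Number of Degrees of Freedom

**Theorem 2.** *For all $\beta\in\mathbb R$, $D,L>0$ and $n\le3$,*

$$C^{-1}(1+R)^{n/2}\le\dim_H\mathcal A\le\dim_F\mathcal A\le C(1+R)^{n/2}.$$

*In particular, for $n=2$ both dimensions are comparable to $1+(1+|\beta|)^{2/3}L^2/D$.*

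*Proof of the upper bound.* We use the theorem of Constantin, Foias and Temam [12, Theorem V.3.3 and Lemma VI.2.2]. Suppose that a semigroup is uniformly differentiable on a compact invariant set. Let $q_N$ be the largest asymptotic growth rate of $N$-dimensional volumes under its linearization. If $q_N\le-\alpha N^{1+2/n}+\gamma$ for all $N$, with $\alpha,\gamma>0$, then the fractal dimension is at most $2\lceil(2\gamma/\alpha)^{n/(n+2)}\rceil$.

Uniform differentiability holds here. The difference $W$ of two solutions in $\mathcal A$ satisfies $\|W(t)\|_4^2\le C't^{-n/4}\|W(0)\|^2$ for $t\le1$, with $C'$ depending on the parameters. This bounds the quadratic remainder in $L^2$, and $t^{-n/4}$ is integrable.

By (5), the volumes spanned by $z_1,\dots,z_N$ and by $Z_1,\dots,Z_N$ agree up to a factor bounded independently of time. They therefore have the same asymptotic growth rate. At any fixed time, make a constant change of basis so that the $Z_j$ are orthonormal. Differentiating their Gram determinant shows that the logarithmic derivative of the volume is the left side of (6).

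The min–max principle for $-\Delta$ on $\mathbb R^3$-valued functions gives

$$\mathcal T\ge\lambda\big(C^{-1}N^{1+2/n}-CN\big).$$

Average (6) in time and use Lemma 1, $d=\lambda R$ and Young's inequality. This yields

$$
\begin{aligned}
q_N&\le\lambda\big(-C^{-1}N^{1+2/n}+C(1+R)N+C(1+R)^{1+n/2}\big)\\
&\le\lambda\big(-C^{-1}N^{1+2/n}+C(1+R)^{1+n/2}\big),
\end{aligned}
$$

with a larger $C$ in the second line. The upper bound follows.

*Proof of the lower bound.* Suppose that an equilibrium has $j$ eigenvalues with positive real part. Its strong unstable manifold is locally a Lipschitz graph over a $j$-dimensional space and lies in the attractor [18]. Hence $\dim_H\mathcal A\ge j$. The same holds for the wave of Proposition 5. Indeed, that wave is an equilibrium in a translating and phase-rotating frame, and this change of frame preserves $\mathcal A$.

Let $R_*$, $\beta_0$ and $P$ be as in the proof of Theorem 1. There are three cases.

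- If $R<R_*$, the disc of constants gives $\dim_H\mathcal A\ge2$.
- If $R\ge R_*$ and $|\beta|\ge\beta_0$, Proposition 5 gives $\dim_H\mathcal A\ge P^n/C$, and $P\ge(\theta R)^{1/2}/2$.
- If $R\ge R_*$ and $|\beta|<\beta_0$, use the equilibrium $A=0$. It has $2\,\#\{k\in\mathbb Z^n:\lambda|k|^2<1\}$ positive eigenvalues. This number is at least $C^{-1}\lambda^{-n/2}$, which is comparable to $R^{n/2}$ because $\beta$ is bounded.

In each case the dimension is at least a constant multiple of $(1+R)^{n/2}$. ∎

## 4 Discussion

The exponent has a simple heuristic interpretation. A phase ripple of size $\varphi$ and wavenumber $\kappa$ produces an amplitude ripple of size $\varphi^2$. Shear converts this back into a phase ripple of size $|\beta|\varphi^2/\kappa^2$, so a self-sustaining pattern needs $\varphi\gtrsim\kappa^2/|\beta|$. Its dissipation $\kappa^2\varphi^2$ is limited by Lemma 1, which forces $\kappa^6\lesssim\beta^2$. In the original units, Theorem 2 assigns on the order of one degree of freedom to each cell of side $\sqrt D\,(1+|\beta|)^{-1/3}$.

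When $\lambda\le1/2$, the same scale can be seen by counting sideband instabilities in the manner of [7]. A plane wave of wavenumber $k$ and amplitude $F$ has the dispersion relation

$$(\nu+|p|^2)(\nu+|p|^2+2F^2)=4k^2p_1^2+4i\beta F^2kp_1 .$$

For $k$ and $F$ of order one and large $|\beta|$, instability extends to $|p|$ of order $|\beta|^{1/3}$. Such a count gives no upper bound, and it is unavailable for $\lambda\ge1$. Propositions 2 and 5 fill these two gaps.

The results also qualify the linear-stability explanation of pattern decay in [3]. The decay experiment there has $\lambda\approx0.197$, so the plane wave (16) exists and the observed decay depends on the initial condition. More strongly, Theorem 1 shows that no criterion of the form $\lambda\ge\text{const}$ can guarantee decay for all $\beta$. This is so even though $\lambda>1$ stabilizes every nonconstant mode about both the rest state and the uniform oscillation.

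Three limitations should be stated. First, we have not computed the constants, so the improvement over earlier estimates concerns large shear and gives no numerical dimension for the runs in [3]. Second, the proofs require $D_1=D_2$, through the maximum principle and the absence of $\beta$ from (4). They cover the model used for the spiral and decay experiments of [3], but not its unequal-diffusion turbulent run. Third, a large attractor does not by itself imply chaotic motion, and we make no claim about entropy.

## 5 Conclusions

For the cubic λ–ω system with equal diffusion in up to three dimensions, the number $R=(1+|\beta|)^{2/3}L^2/(4\pi^2D)$ determines both the threshold for global pattern decay and the dimension of the attractor, up to absolute constants. The power $2/3$ replaces the power $1$ in the classical estimates and is optimal in both statements. Whether it survives unequal diffusion remains open.
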